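\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Attractors for strongly damped wave equations]
{A short proof of the existence and regularity of the global attractor for
strongly damped wave equations with critical damping and source terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The 3-D strongly damped wave equation is considered with a quintic source term
and a continuous, displacement dependent damping coefficient of quartic growth.
Khanmamedov proved that one set is its global attractor both in
$H_0^1(\Omega)\times L_2(\Omega)$ and in
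$(H^2(\Omega)\cap H_0^1(\Omega))\times H_0^1(\Omega)$. We give a short,
self-contained proof under the same hypotheses. Both critical terms are handled
by a single estimate, obtained from a truncated cubic test function and
Gronwall's lemma.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary, and let
$g\in L_2(\Omega)$. This paper deals with the long time dynamics of the problem
\begin{align}
&w_{tt}-\Delta w_t+\sigma(w)w_t-\Delta w+f(w)=g(x)
   &&\text{in }(0,\infty)\times\Omega, \label{eq}\\
&w=0 &&\text{on }(0,\infty)\times\partial\Omega, \label{bc}\\
&w(0,\cdot)=w_0,\qquad w_t(0,\cdot)=w_1 &&\text{in }\Omega. \label{ic}
\end{align}
The functions $f$ and $\sigma\ge0$ may grow with orders $5$ and $4$, which are
critical for the embedding $H_0^1(\Omega)\subset L_6(\Omega)$. The two phase
spaces of interest are
\[
\cH=H_0^1(\Omega)\times L_2(\Omega),\qquad
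\cH_1=(H^2(\Omega)\cap H_0^1(\Omega))\times H_0^1(\Omega).
\]

For $\sigma\equiv0$ and critical $f$, the global attractor in $\cH$ was
constructed in \cite{CC} and \cite{PS}. Its boundedness in $\cH_1$ was shown in
\cite{PZ1} under additional conditions on $f$. A simpler proof, which needs only
conditions \eqref{f1} and \eqref{f2} below, was given in \cite{CP}. That proof
starts from the decomposition of solutions found in \cite{PS}, reaches
$H^{5/4}\times H^{1/4}$ by a second decomposition and an abstract iteration, and
ends with a bootstrap. In \cite{KZ}, nonlinearities $f$ and $\sigma$ of any
polynomial growth are allowed, but both are of class $C^1$, the functions $f'$
and $\sigma$ obey two-sided power bounds, and the initial data are taken in
$\cH_1$.

The case of a critical and merely continuous $\sigma$ was settled by
Khanmamedov \cite{Kh}, whose proof is the only one we know in this generality.
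It has three stages. Asymptotic compactness in $\cH$ is derived from a
time-weighted energy inequality for differences of solutions, by iterated weak
limits. This compactness is then used to bound strong solutions and to construct
an attractor in $\cH_1$. Finally, the two attractors are identified by splitting
complete trajectories near $t=-\infty$ with the help of two auxiliary problems
with cut-off nonlinearities.

Here we replace the nonlinear analysis in all three stages by one estimate,
Lemma~\ref{key}. The idea is as follows. By \eqref{eq}, the quantity
$P=w_t-\Delta w+f(w)-g$ satisfies
\[
P_t+P=\bigl(1+f'(w)-\sigma(w)\bigr)w_t .
\]
The $L_2$ norm of the right side is at most
$C(1+\|w\|_{L_{12}}^4)\|\nabla w_t\|_{L_2}$. For a smooth solution of bounded
energy, multiplying $P$ by $w^3$ gives
$\|w\|_{L_{12}}^4\le C(1+\|P\|_{L_2})$. The result is a \emph{linear} Gronwall
inequality, whose coefficient $\|\nabla w_t\|_{L_2}$ is square integrable on
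$(0,\infty)$. For a weak solution we truncate $w^3$ at the level $|w|=k$, at the
cost of a term $k^2e^{-t/2}$. Consequently $f(w)+\sigma(w)w_t$ is controlled in
$L_2(\Omega)$ up to an exponentially small error, and the theorem follows from
the energy estimate for the linear equation with constant coefficients. We need
neither auxiliary nonlinear problems nor fractional Sobolev spaces, and the
existence and the regularity of the attractor are obtained in the same step.

The individual tools are known. Truncated powers are the test functions of
Moser \cite{Mo} and of Brezis and Kato \cite{BK}. The dissipation integral is
used in Gronwall arguments in \cite{PZ1} and \cite{Kh}, and it is combined with
nonlinear test functions, for a wave equation with nonlinear frictional damping,
in \cite{LMHZ}. Splitting the nonlinear terms according to the size of $|w|$
appears in \cite{Kh}. A relative of $P$, with a primitive of $\sigma$ in place
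of $f$, serves as a multiplier in \cite{KZ}. What we add is the use of the
equation for $P$ to close the estimate for weak solutions. No result of
\cite{Kh} is assumed.

\section{Well-posedness and the main theorem}

The hypotheses, in force throughout the paper, are those of \cite{Kh}:
\begin{align}
&\bullet\quad |f(r)-f(s)|\le C(1+r^4+s^4)|r-s|,\qquad r,s\in\R, \label{f1}\\
&\bullet\quad \liminf_{|s|\to\infty}\frac{f(s)}{s}>-\lambda_1, \label{f2}\\
&\bullet\quad \sigma\in C(\R),\qquad 0\le\sigma(s)\le C(1+s^4),\qquad s\in\R.
\label{s1}
\end{align}
Here $\lambda_1$ is the first eigenvalue of the Dirichlet operator $A=-\Delta$.

We write $\|\cdot\|_p$ for the norm of $L_p(\Omega)$ and
$\langle\cdot,\cdot\rangle$ for the $L_2$ product and the dualities extending
it. We use the norms $\|h\|_{H^{-1}}=\|A^{-1/2}h\|_2$ and
\[
\|(u,v)\|_{\cH}^2=\|\nabla u\|_2^2+\|v\|_2^2,\qquad
\|(u,v)\|_{\cH_1}^2=\|Au\|_2^2+\|\nabla v\|_2^2,
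\]
and the embeddings $H_0^1\subset L_6$ and $L_{6/5}\subset H^{-1}$. The letters
$c,C$ denote positive constants. They may depend on $\Omega,f,\sigma,g$ and on
the bounded set of initial data under consideration, but not on time, on the
truncation level $k$, or on the particular solution. Put
\[
F(s)=\int_0^sf(r)\,dr,\qquad \Sigma(s)=\int_0^s\sigma(r)\,dr,\qquad
G(s)=\int_0^sr\sigma(r)\,dr .
\]
Then $\Sigma$ is nondecreasing, $0\le G(s)\le C(1+s^6)$, and for some
$\lambda\in(0,\lambda_1)$
\begin{equation}\label{sign}
f(s)s\ge-\lambda s^2-C,\qquad 2F(s)\ge-\lambda s^2-C,\qquad s\in\R .
\end{equation}

A \emph{weak solution} is a function which, for each $T>0$, belongs to
\[
W_T=H^1(0,T;H_0^1(\Omega))\cap H^2(0,T;H^{-1}(\Omega)),
\]
satisfies \eqref{eq} in $L_2(0,T;H^{-1})$, and takes the data \eqref{ic}. This
is the class used in \cite{Kh}, the condition on $w_{tt}$ being a consequence of
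the equation. Recall that $w\mapsto(w,w_t)$ is a bounded map from $W_T$ to
$C([0,T];\cH)$, and that
$\frac{d}{dt}\|w_t\|_2^2=2\langle w_{tt},w_t\rangle$ for $w\in W_T$ (see
\cite[Chapter II]{Te}). Moreover, $w(\cdot,x)$ is absolutely continuous for
a.e.\ $x$. Hence $F(w)$, $\Sigma(w)$ and $G(w)$ can be differentiated in time by
the chain rule, and \eqref{f1} gives
\begin{equation}\label{chain}
|\partial_tf(w)|\le C(1+w^4)|w_t|,\qquad f(w)\in H^1(0,T;L_{6/5}(\Omega)).
\end{equation}

We include the proof of well-posedness for completeness. The uniqueness argument
is that of \cite{PZ2} and \cite{Kh}.

\begin{theorem}\label{wp}
For each $\varphi=(w_0,w_1)\in\cH$ there is exactly one weak solution $w$ of
\eqref{eq}--\eqref{ic}, so that $S(t)\varphi=(w(t),w_t(t))$ is a semigroup on
$\cH$. For $\varphi$ in a bounded subset of $\cH$,
\begin{equation}\label{en}
\sup_{t\ge0}\|S(t)\varphi\|_{\cH}^2+\int_0^\infty\|\nabla w_t\|_2^2\,dt\le C .
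\end{equation}
If $\varphi_n\to\varphi$ in $\cH$, then $S(t)\varphi_n\to S(t)\varphi$ weakly in
$\cH$ for every $t\ge0$.
\end{theorem}

\begin{proof}
Let $E=\frac12\|(w,w_t)\|_{\cH}^2+\langle F(w),1\rangle-\langle g,w\rangle$.
Testing \eqref{eq} by $w_t$, and using \eqref{f1}, \eqref{s1} and \eqref{sign},
we get
\begin{equation}\label{E}
\frac{dE}{dt}\le-\|\nabla w_t\|_2^2,\qquad
c\|(w,w_t)\|_{\cH}^2-C\le E\le C\bigl(1+\|(w,w_t)\|_{\cH}^6\bigr).
\end{equation}
This proves \eqref{en} for any weak solution.

The Galerkin approximations $w^n$ in the eigenbasis of $A$ exist by Peano's
theorem and also obey \eqref{en}. So they are global and bounded in each $W_T$.
A subsequence converges to some $w$, weakly in each $W_T$ and almost everywhere.
The functions $f(w^n)$ and $\Sigma(w^n)$ are bounded in
$L_{6/5}((0,T)\times\Omega)$, hence converge weakly there to $f(w)$ and
$\Sigma(w)$. Since $\sigma(w^n)w^n_t=\partial_t\Sigma(w^n)$, the limit is a weak
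solution.

Let $w,\widehat w$ be weak solutions with data $\varphi,\widehat\varphi$ in a
bounded set. Put $u=w-\widehat w$ and $d=\|\varphi-\widehat\varphi\|_{\cH}$.
Integration of \eqref{eq} in time gives
\[
u_t+Au+\Sigma(w)-\Sigma(\widehat w)
=\xi-\int_0^t\bigl(Au+f(w)-f(\widehat w)\bigr)\,ds,
\]
where $\xi$ is the value of the left side at $t=0$. Both $f$ and $\Sigma$ are
Lipschitz from bounded subsets of $H_0^1$ to $H^{-1}$, so the right side has
$H^{-1}$ norm at most $C(d+\int_0^t\|\nabla u\|_2\,ds)$. Test by $u$ and drop the
nonnegative term containing $\Sigma$. For
$Z=\|u\|_2^2+\int_0^t\|\nabla u\|_2^2\,ds$ this yields $Z'\le Cd^2+CtZ$, whence
$\|u(t)\|_2\le Ce^{Ct^2}d$. Uniqueness follows. If $\varphi_n\to\varphi$, the
corresponding solutions converge in $C([0,T];L_2)$ and are bounded in $W_T$.
Thus they converge weakly in $W_T$, which gives the last assertion.
\end{proof}

\noindent\textbf{Definition.} Let $X$ be a Banach space with $S(t)X\subset X$
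for $t\ge0$, and write $\dist_X(B,D)=\sup_{b\in B}\inf_{a\in D}\|b-a\|_X$.
A \emph{global attractor in $X$} is a compact set $\cA\subset X$ such that
$S(t)\cA=\cA$ for all $t\ge0$, and $\dist_X(S(t)B,\cA)\to0$ as $t\to\infty$ for
every bounded $B\subset X$.

\medskip
The theorem to be proved is \cite[Theorem 2.4]{Kh}.

\begin{theorem}\label{main}
Assume \eqref{f1}--\eqref{s1}. Then $\{S(t)\}_{t\ge0}$ has a global attractor
$\cA$ in $\cH$. The semigroup maps $\cH_1$ into itself, and the same set $\cA$
is its global attractor in $\cH_1$.
\end{theorem}

\begin{remark}
The proof also shows that a ball of $\cH_1$ attracts all bounded subsets of
$\cH$ at an exponential rate; see \eqref{exp}. For $\sigma\equiv0$ this property
is stated in \cite{CP}.
\end{remark}

\section{Existence and regularity of the global attractor in $\cH$}

The first two lemmas are standard energy estimates.

\begin{lemma}\label{abs}
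There is a bounded set $B_0\subset\cH$ such that, for every bounded
$B\subset\cH$, one has $S(t)B\subset B_0$ for all large $t$.
\end{lemma}

\begin{proof}
Let $I=\langle w_t,w\rangle+\frac12\|\nabla w\|_2^2+\langle G(w),1\rangle$.
Testing \eqref{eq} by $w$ and using \eqref{sign}, we find
\[
\frac{dI}{dt}=\|w_t\|_2^2-\|\nabla w\|_2^2+\langle g-f(w),w\rangle
\le\|w_t\|_2^2-c\|\nabla w\|_2^2+C .
\]
For a small fixed $\varepsilon>0$, the functional $\Lambda=E+\varepsilon I$ has
two-sided bounds of the form \eqref{E} and satisfies
$\Lambda'\le-c\|(w,w_t)\|_{\cH}^2+C$, with constants independent of the initial
data. By the upper bound on $\Lambda$, there is $\rho>0$ such that
$\Lambda'\le-1$ at almost every time at which $\Lambda\ge\rho$. So we may take
$B_0=\{\Lambda\le\rho\}$, which is bounded by the lower bound on $\Lambda$.
\end{proof}

In the next lemma $\cH_0=\cH$ and $H^0=L_2$. The linear equation is solved
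coefficient by coefficient in the eigenbasis of $A$. In particular, the lemma
applies to a weak solution of \eqref{eq}, with $h=g-f(w)-\sigma(w)w_t$.

\begin{lemma}\label{lin}
There is $\omega\in(0,1)$ with the following property. Let $j\in\{0,1\}$,
$z\in\cH_j$ and $h\in L_{2,loc}([0,\infty);H^{j-1})$. Then the solution of
\begin{equation}\label{lineq}
u_{tt}+Au_t+Au=h,\qquad (u(0),u_t(0))=z,
\end{equation}
satisfies, for all $t\ge0$,
\[
\|(u(t),u_t(t))\|_{\cH_j}^2\le Ce^{-\omega t}\|z\|_{\cH_j}^2
+C\int_0^te^{-\omega(t-s)}\|h(s)\|_{H^{j-1}}^2\,ds .
\]
\end{lemma}

\begin{proof}
The Fourier coefficients $a$ of $u$ and $b$ of $h$ that belong to an eigenvalue
$\mu\ge\lambda_1$ satisfy $a''+\mu a'+\mu a=b$. Put
$\varepsilon=\min\{1,\lambda_1/3\}$ and
\[
q=(a')^2+\mu a^2,\qquad V=q+\varepsilon\mu a^2+2\varepsilon aa' .
\]
Then $\frac23q\le V\le3q$. Multiplication by $2(a'+\varepsilon a)$ gives
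\[
V'+2(\mu-\varepsilon)(a')^2+2\varepsilon\mu a^2=2b(a'+\varepsilon a)
\le\frac{2b^2}{\mu}+\mu(a')^2+\varepsilon\mu a^2 .
\]
Hence $V'+\omega V\le2b^2/\mu$ with $\omega=\varepsilon/3$. Integrate, multiply
by $\mu^j$ and sum over the eigenbasis.
\end{proof}

We turn to the main estimate. Let $w$ be a weak solution with data in a bounded
set $B\subset\cH$. For real $k\ge1$, let $\chi_k$ be the indicator function of
the set $\{|w|\le k\}$, and put
\[
\theta_k=\min\{|w|,k\},\qquad y_k(t)=1+\|\theta_k(t)w(t)\|_6^2 .
\]
The function $y_k$ is finite and continuous, because $w\in C([0,\infty);L_6)$.
Where $|w|\le k$ we have $w^4=(\theta_kw)^2$, and elsewhere
$k^2(1+w^4)\le2w^2(\theta_kw)^2$. So H\"older's inequality and \eqref{en} give,
at each time and for every $v\in L_6(\Omega)$,
\begin{equation}\label{split}
\|\chi_k(1+w^4)v\|_2+k^2\|(1-\chi_k)(1+w^4)v\|_{6/5}\le Cy_k\|v\|_6 .
\end{equation}

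\begin{lemma}\label{key}
If $B$ is bounded in $\cH$, then
\[
y_k(t)\le C\bigl(1+k^2e^{-t/2}\bigr),\qquad k\ge1,\quad t\ge0 .
\]
If $B$ is bounded in $\cH_1$, then $y_k(t)\le C$ for all $k\ge1$ and $t\ge0$.
\end{lemma}

\begin{proof}
Let $P=w_t+Aw+f(w)-g$. By \eqref{chain}, $P\in H^1(0,T;H^{-1})$ for every $T$,
and \eqref{eq} becomes
\[
P_t+P=R,\qquad R:=w_t+\partial_tf(w)-\sigma(w)w_t,\qquad
|R|\le C(1+w^4)|w_t| .
\]
Thus, for every $t\ge0$ and $\psi\in H_0^1(\Omega)$,
\begin{equation}\label{duh}
\langle P(t),\psi\rangle=e^{-t}\langle P(0),\psi\rangle
+\int_0^te^{-(t-s)}\langle R(s),\psi\rangle\,ds .
\end{equation}
Fix $t$ and take $\psi=\theta_k(t)^2w(t)$, which does not depend on $s$. The map
$r\mapsto r\min\{|r|,k\}^2$ is Lipschitz with constant $3k^2$ and vanishes at
$0$. Hence $\psi\in H_0^1(\Omega)$ and, by \eqref{en},
\begin{equation}\label{psi}
\|\psi\|_2\le\|w(t)\|_6^3\le C,\qquad \|\psi\|_6+\|\nabla\psi\|_2\le Ck^2 .
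\end{equation}
We estimate the three terms of \eqref{duh} in turn.

Computing separately on $\{|w|<k\}$ and on $\{|w|\ge k\}$, we see that
$\nabla w\cdot\nabla\psi\ge\frac34|\nabla(\theta_kw)|^2$ a.e.\ at time $t$. Also
$f(w)\psi\ge-(\lambda w^2+C)\theta_k^2\ge-C(1+w^4)$ by \eqref{sign}, and
$|\langle w_t(t)-g,\psi\rangle|\le C$ by \eqref{en} and \eqref{psi}. With
Sobolev's inequality this gives
\[
\langle P(t),\psi\rangle\ge\tfrac34\|\nabla(\theta_kw)(t)\|_2^2-C
\ge c\,y_k(t)-C .
\]
Next, $P(0)$ is bounded in $H^{-1}$, and it is bounded in $L_2$ when $B$ is
bounded in $\cH_1$. So \eqref{psi} gives
\[
|\langle P(0),\psi\rangle|\le CK,
\]
with $K=k^2$ in the first case of the lemma and $K=1$ in the second. Finally, by
\eqref{psi} and by \eqref{split} at time $s$ with $v=w_t(s)$,
\begin{align*}
|\langle R(s),\psi\rangle|
&\le\|\chi_k(s)R(s)\|_2\|\psi\|_2+\|(1-\chi_k(s))R(s)\|_{6/5}\|\psi\|_6\\
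&\le Cy_k(s)\|\nabla w_t(s)\|_2 .
\end{align*}

Inserting these bounds in \eqref{duh}, we obtain a constant $C_1$, independent
of $k$ and $t$, such that
\[
y_k(t)\le Y(t):=C_1\Bigl(1+Ke^{-t}
+\int_0^te^{-(t-s)}\|\nabla w_t(s)\|_2\,y_k(s)\,ds\Bigr),\qquad t\ge0 .
\]
Therefore
\[
Y'+Y=C_1+C_1\|\nabla w_t\|_2\,y_k
\le C_1+\tfrac12\bigl(1+C_1^2\|\nabla w_t\|_2^2\bigr)Y .
\]
Gronwall's lemma and \eqref{en} now yield
\[
Y(t)\le\bigl(Y(0)e^{-t/2}+2C_1\bigr)
\exp\Bigl(\frac{C_1^2}{2}\int_0^\infty\|\nabla w_t\|_2^2\,ds\Bigr)
\le C\bigl(1+Ke^{-t/2}\bigr).\qedhere
\]
\end{proof}

\begin{theorem}\label{thH}
The semigroup $\{S(t)\}_{t\ge0}$ has a global attractor $\cA$ in $\cH$, and
$\cA$ is a bounded subset of $\cH_1$.
\end{theorem}

\begin{proof}
Let $\varphi\in B_0$ and $N=f(w)+\sigma(w)w_t$. By \eqref{f1} and \eqref{s1},
\begin{equation}\label{N}
|N|\le C(1+w^4)(1+|w|+|w_t|).
\end{equation}
Lemma~\ref{key} holds for all pairs $(k,t)$, so at time $t$ we may choose
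$k=e^{t/4}$ and get $y_k(t)\le C$. With this choice put $N_1=\chi_kN$ and
$N_0=N-N_1$. Then \eqref{split} and \eqref{N} give
\[
\|N_1(t)\|_2+e^{t/2}\|N_0(t)\|_{H^{-1}}\le C\bigl(1+\|\nabla w_t(t)\|_2\bigr)
\qquad\text{for a.e. }t>0 .
\]
Write $w=u+v$, where $u$ solves \eqref{lineq} with $z=\varphi$, $h=-N_0$, and
$v$ solves it with $z=0$, $h=g-N_1$. Since $\omega<1$, Lemma~\ref{lin} and
\eqref{en} show that
\[
\|(u(t),u_t(t))\|_{\cH}^2\le Ce^{-\omega t},\qquad
\|(v(t),v_t(t))\|_{\cH_1}^2\le C .
\]
In other words, there is a closed ball $B_1$ of $\cH_1$ such that
\begin{equation}\label{exp}
\dist_{\cH}(S(t)B_0,B_1)\le Ce^{-\omega t/2},\qquad t\ge0 .
\end{equation}

The rest is the usual construction (compare \cite{PZ3}). The ball $B_1$ is
compact in $\cH$. By \eqref{exp}, every sequence $S(t_n)\varphi_n$ with
$\varphi_n\in B_0$ and $t_n\to\infty$ has a subsequence converging in $\cH$. The
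set $\cA$ of all such limits is closed, lies in $B_1$ and attracts $B_0$. By
Lemma~\ref{abs} it attracts every bounded subset of $\cH$. To check invariance,
let $a=\lim S(t_n)\varphi_n\in\cA$ and $t\ge0$. Along a subsequence,
$S(t_n\pm t)\varphi_n\to a_\pm\in\cA$. The last assertion of Theorem~\ref{wp}
gives $S(t)a=a_+$ and $S(t)a_-=a$. Hence $S(t)\cA=\cA$.
\end{proof}

\section{The global attractor in $\cH_1$}

It remains to show that $\cA$ is compact and attracting in the norm of $\cH_1$.

\begin{lemma}\label{bdd}
If $B$ is bounded in $\cH_1$, then so is $\bigcup_{t\ge0}S(t)B$.
\end{lemma}

\begin{proof}
Letting $k\to\infty$ in the second part of Lemma~\ref{key}, we get
$\|w(t)\|_{12}\le C$ by monotone convergence. Then \eqref{N} and H\"older's
inequality give $\|N(t)\|_2\le C(1+\|\nabla w_t(t)\|_2)$. Now apply
Lemma~\ref{lin} with $j=1$ and $h=g-N$, and use \eqref{en}.
\end{proof}

Compactness will follow from the smallness of the high Fourier modes, as in
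\cite{MWZ}. The relative compactness of the forcing term in $L_2$ is also used
at the corresponding point of \cite{Kh}.

\begin{lemma}\label{ac}
Let $B$ be bounded in $\cH_1$, $\varphi_n\in B$ and $t_n\to\infty$. Then a
subsequence of $z_n=S(t_n)\varphi_n$ converges in $\cH_1$ to a point of $\cA$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thH} we may assume that $z_n\to a\in\cA$ in $\cH$. The space
$\cH_1$ is compactly embedded in $C(\overline\Omega)\times L_2(\Omega)$, and
$(u,v)\mapsto g-f(u)-\sigma(u)v$ maps the latter space continuously into
$L_2(\Omega)$. So, by Lemma~\ref{bdd}, the functions $g-N(t)$, for all $t\ge0$
and all data in $B$, lie in one compact set $\mathcal K\subset L_2(\Omega)$.

Let $Q_m$ be the projection that removes the first $m$ Fourier modes, acting on
pairs componentwise. Since $\mathcal K$ is compact,
$\delta_m:=\sup_{h\in\mathcal K}\|Q_mh\|_2\to0$ as $m\to\infty$.
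Lemma~\ref{lin}, applied to $Q_mw$ with $j=1$, gives
\[
\|Q_mz_n\|_{\cH_1}\le C\bigl(e^{-\omega t_n/2}+\delta_m\bigr),
\]
with $C$ independent of $m$ and $n$. For fixed $m$, the sequence $z_n-Q_mz_n$
lies in a finite-dimensional space, so it converges in $\cH_1$ as well as in
$\cH$. Hence $\limsup_{n,l\to\infty}\|z_n-z_l\|_{\cH_1}\le C\delta_m$ for every
$m$. Thus $\{z_n\}$ is a Cauchy sequence in $\cH_1$, and its limit is $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{thH}, $\cA$ is the global attractor in $\cH$ and is bounded in
$\cH_1$. By Lemma~\ref{bdd} the semigroup acts on $\cH_1$, and by Lemma~\ref{ac}
we have $\dist_{\cH_1}(S(t)B,\cA)\to0$ for every bounded $B\subset\cH_1$. By
invariance, any sequence in $\cA$ has the form $S(n)\varphi_n$ with
$\varphi_n\in\cA$. Lemma~\ref{ac} with $B=\cA$ therefore shows that $\cA$ is
compact in $\cH_1$. So $\cA$ is the global attractor in $\cH_1$.
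\end{proof}

\end{document}
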